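\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\diam}{diam}

\title{The number of branches bifurcating from planar balanced configurations of the $n$-body problem in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small
A planar central configuration of the Newtonian $n$-body problem generates a trivial branch of balanced configurations in $\R^4$. Asselle, Kormann and Testolina proved that, if the configuration is isolated and homologically visible, then non-planar solutions bifurcate at every parameter $s>1$ at which the normal Hessian degenerates. For general $n$, only one such parameter was known to exist. We show that at least $n-C\log n$ distinct analytic branches bifurcate at parameters $s>1$, where $C$ is an absolute constant and visibility is understood modulo $2$. The main step is a planar counterpart of Conley's theorem on collinear configurations: for all masses, every planar central configuration has normal Morse index at least $n-C\log n$. The logarithm in this estimate is optimal. We also prove that each degeneracy produces at least as many branches as its multiplicity, and we allow critical sets that are not isolated points. In particular, for every choice of masses, at least $n-C\log n$ branches bifurcate from the planar minimizers.
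\end{abstract}

\section{Introduction}

Consider $n\geq4$ bodies with masses $m_1,\dots,m_n>0$, distinct positions $q_1,\dots,q_n$ in a Euclidean space, and center of mass at the origin. Their motion is governed by
\[
\ddot q=M^{-1}\nabla U(q),\qquad U(q)\defeq\sum_{i<k}\frac{m_im_k}{r_{ik}},\qquad r_{ik}\defeq|q_i-q_k|,
\]
where $M$ is the diagonal mass matrix. The configuration is \emph{central} if $M^{-1}\nabla U(q)+\lambda q=0$ for some $\lambda>0$. A planar central configuration can rotate rigidly in its plane. In $\R^4$, a rigid rotation may have different frequencies in two orthogonal planes. This leads to the \emph{balanced configurations} of Albouy and Chenciner~\cite{AC}, which solve
\begin{equation}\label{eq:bal}
M^{-1}\nabla U(q)+\lambda\hat S_sq=0
\end{equation}
for some $\lambda>0$. Here $\hat S_s$ acts on each body as $\operatorname{diag}(s,s,1,1)$. One usually takes $s>1$, since exchanging the two planes replaces $s$ by $1/s$.

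A central configuration $\hat q$ contained in $\{(0,0)\}\times\R^2$ solves \eqref{eq:bal} for all $s$, and one asks which other solutions detach from this trivial branch. The collinear case was studied in~\cite{APF}. For non-collinear $\hat q$, the Hessian in the directions normal to the plane, with translations and rotations removed, degenerates at $n-3$ positive values of $s$, counted with multiplicity. We call them the \emph{normal eigenvalues} of $\hat q$. The number $\iota(\hat q)$ of those larger than $1$ is the \emph{normal Morse index} of $\hat q$ as a central configuration in $\R^3$.

Asselle, Kormann and Testolina~\cite[Theorem~1.2]{AKT} proved that every normal eigenvalue $s>1$ is a bifurcation instant, provided that $\hat q$ is an isolated and homologically visible critical point of the planar problem modulo rotations. Their theorem gives one sequence of non-planar solutions for each distinct eigenvalue. To count the bifurcating solutions, one needs to take multiplicities into account and, above all, to know how large $\iota(\hat q)$ is.

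The second question is an old one. Conley proved that all the corresponding eigenvalues of a collinear central configuration exceed $1$; see~\cite{Pacella}. In the plane, Pacella~\cite{Pacella} for equal masses and Moeckel~\cite{Moeckel90} in general showed that $\iota(\hat q)\geq1$. Moeckel also found an example with $474$ bodies in which $\iota(\hat q)<n-3$. Recently Albouy and Sun~\cite{AS} proved that $\iota(\hat q)=2$ for $n=5$, and Dias~\cite{Dias} obtained $\iota(\hat q)=n-3$ for strictly convex configurations satisfying the MacMillan--Bartky sign condition. To our knowledge, $\iota(\hat q)\geq1$ has remained the best general bound for $n\geq6$. Our first result determines, up to a constant factor, by how much Conley's theorem can fail in the plane.

\begin{thm}\label{thm:index}
There is an absolute constant $C_0$ such that every non-collinear planar central configuration $\hat q$ of $n$ positive masses satisfies
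\[
\iota(\hat q)\geq n-C_0\log n .
\]
Conversely, there is $c_0>0$ such that, for infinitely many $n$, some planar central configuration of $n$ positive masses has at least $c_0\log n$ normal eigenvalues in $(0,1/2]$.
\end{thm}

Let $P$ be the manifold of normalized non-collinear planar configurations modulo $O(2)$, and let $f\defeq U|_P$. A \emph{critical component} is a connected component $K$ of the critical set of $f$. It lies on a single level $f=c$. We call $K$ \emph{visible} over a field $\mathbb K$ if
\begin{equation}\label{eq:visible}
H_*(f^c,f^c\setminus K;\mathbb K)\neq0,\qquad f^c\defeq\{f\leq c\}.
\end{equation}
When $K$ is a point, this is the hypothesis of~\cite{AKT}. Non-degenerate critical points are visible over $\Z_2$, and so is every component visible over $\mathbb Q$. A \emph{branch} is an arc of non-planar solutions of \eqref{eq:bal} which issues from a trivial branch and is analytic away from its initial point; see Definition~\ref{dfn:branch}. Distinct branches consist of non-similar configurations, so mirror images are counted once.

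\begin{thm}\label{thm:main}
Let the masses be arbitrary and let $K$ be a critical component.
\begin{itemize}
\item[(i)] Suppose that $0<a<b$ are not normal eigenvalues of any point of $K$, and let $\alpha\geq1$ be the number of normal eigenvalues in $(a,b)$ at a point of $K$, counted with multiplicity. If $K$ is visible over some field, then a branch bifurcates from $K$ at a parameter in $(a,b)$. If $K$ is visible over $\Z_2$, then at least $\alpha$ distinct branches do so.
\item[(ii)] If $K=\{[\hat q]\}$ is visible over $\Z_2$, then at least $\alpha$ distinct branches bifurcate at each normal eigenvalue of multiplicity $\alpha$. This gives at least $n-3$ branches in all, and at least $n-C_0\log n$ of them bifurcate at parameters $s>1$.
\item[(iii)] If $K$ consists of local minima of $f$, then at least $\max_K\iota\geq n-C_0\log n$ distinct branches bifurcate from $K$ at parameters $s>1$. Such a component exists for every choice of masses.
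\end{itemize}
\end{thm}

Part (i) contains \cite[Theorem~1.2]{AKT}. Parts (i) and (iii) do not require the central configurations to be isolated, which is not known for general $n$. We do not compute $C_0$, so the logarithmic bound is informative only for large $n$. The counts by multiplicity apply to every $n\geq4$.

The proofs use several known ideas. Prescribing the amplitude in place of the parameter, and counting solutions by Lusternik--Schnirelmann theory, goes back to B\"ohme~\cite{Bohme} and Marino~\cite{Marino}; see~\cite{FR,Lu} for related multiplicity theorems. Here this amounts to the description in~\cite{AC} of balanced configurations as critical points with constrained inertia. The use of critical groups to handle the planar degeneracy comes from~\cite{AKT}. The proof of Theorem~\ref{thm:index} starts from a version for clusters of the identities behind Conley's perpendicular bisector theorem; see~\cite{Moeckel90}. It then combines the IMS localization formula~\cite{CFKS}, Lewis' change of density~\cite{Lewis}, and the radial projection of a spectral embedding, as used in~\cite{LOT}. The examples exploit the logarithmic self-attraction of a polygon, as do those of~\cite{Moeckel90,MS}.

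Section~\ref{sec:def} fixes the notation. Section~\ref{sec:index} proves the lower bound on the normal Morse index. Section~\ref{sec:abstract} gives an abstract perturbation result for degenerate critical sets, which is applied in Section~\ref{sec:bif} to prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the examples that complete the proof of Theorem~\ref{thm:index}.

\section{Balanced configurations: notation and basic properties}\label{sec:def}

We equip $\R^n$ with the scalar product $\langle x,x'\rangle_M\defeq\sum_im_ix_ix_i'$ and write $\one\defeq(1,\dots,1)$. The Brehm--Wintner--Conley operator $L=L(q)$ of a configuration is defined by
\[
(Lx)_i\defeq\sum_{k\neq i}\frac{m_k(x_i-x_k)}{r_{ik}^3},
\qquad\text{so that}\qquad
\langle Lx,x\rangle_M=\sum_{i<k}\frac{m_im_k(x_i-x_k)^2}{r_{ik}^3}.
\]
It is self-adjoint, vanishes on $\one$, and is positive definite on $\one^\perp$. Coordinate by coordinate we have $M^{-1}\nabla U(q)=-Lq$. Hence a configuration $q=(x,0,u^1,u^2)$, with coordinate vectors $x,u^1,u^2\in\one^\perp$, solves \eqref{eq:bal} if and only if
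\begin{equation}\label{eq:eigen}
Lu^1=\lambda u^1,\qquad Lu^2=\lambda u^2,\qquad Lx=s\lambda x .
\end{equation}
We allow all $s>0$. For $s=1$ the solutions are central configurations.

A planar configuration $u=(u^1,u^2)$ is \emph{normalized} if $|u^1|_M^2+|u^2|_M^2=1$. For non-collinear $u$ set
\[
V(u)\defeq\{\one,u^1,u^2\}^\perp .
\]
These spaces form a vector bundle $V\to P$ of rank $n-3$. If $u$ is central, then $V(u)$ is invariant under $L(u)$. The normal eigenvalues of $u$ are the eigenvalues of $L(u)/\lambda$ on $V(u)$. They are invariant under scaling, and $\lambda=U(u)$ when $u$ is normalized. Those larger than $1$ are the numbers $s_i=-\mu_i/U$ of~\cite{AKT}.

The normalized planar central configurations form a compact semialgebraic set, by Shub's lemma. The collinear ones are non-degenerate modulo rotations and have Morse index $n-2$; see~\cite{Moeckel14} for both facts. Consequently there are finitely many critical components, each is compact, and $f$ is constant on each.

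Let $\widetilde X$ be the manifold of pairs $(u,\xi)$, where $u$ is a normalized non-collinear planar configuration and $\xi\in V(u)$ satisfies $|\xi|_M=1$. Its quotient by $O(2)\times\{\pm1\}$ is the projective bundle $\mathbb P(V)$.

\begin{dfn}\label{dfn:branch}
A \emph{branch} is a continuous curve $(u,\xi,s):[0,t_0)\to\widetilde X\times(0,\infty)$, real-analytic on $(0,t_0)$, such that
\[
q(t)\defeq\big(\sqrt t\,\xi(t),0,u(t)\big)
\]
solves \eqref{eq:bal} with parameter $s(t)$. It \emph{bifurcates} from $[u(0)]$ at $s(0)$. Two branches $q,q'$ are \emph{distinct} if the labelled configurations $q(t)$ and $q'(t')$ are non-similar for all sufficiently small $t,t'>0$.
\end{dfn}

For $t>0$ the configuration $q(t)$ spans a three-dimensional space. Letting $t\to0$ in \eqref{eq:eigen} shows that $s(0)$ is a normal eigenvalue of $u(0)$. For small $t$, the smallest nonzero eigenvalue of the inertia matrix $\sum_im_iq_iq_i^T$ is simple and equals $t$, while the other two have sum $1$. Therefore the similarity class of $q(t)$ determines both $t$ and the point $[u(t),\xi(t)]\in\mathbb P(V)$.

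\section{Normal Morse index of planar central configurations}\label{sec:index}

In this section we prove the first assertion of Theorem~\ref{thm:index}. The letters $c,C$ denote positive absolute constants, and $X\asymp Y$ means $cY\leq X\leq CY$. We write $B(y,r)$ for the closed disc with center $y$ and radius $r\geq0$.

Let $q_1,\dots,q_n\in\R^2$ be a non-collinear central configuration, scaled so that $\lambda=1$, and let $\iota$ be its normal Morse index. With $M=\operatorname{diag}(m_1,\dots,m_n)$, put
\[
A\defeq(I-L)M^{-1},\qquad A(z)\defeq z^TAz .
\]
The matrix $A$ is symmetric, and its off-diagonal entries $A_{ik}=r_{ik}^{-3}$ do not involve the masses. Since $A(Mx)=\langle(I-L)x,x\rangle_M$, the form $A$ is non-negative on a subspace of dimension $n-\iota$. We must show that this dimension is at most $C\log n$.

If $\ell:\R^2\to\R$ is affine, then $I-L$ maps the vector $(\ell(q_k))_k$ to $\ell(0)\one$. Thus any two probability vectors $z,z'\in\R^n$ satisfy
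\begin{equation}\label{eq:affine}
\sum_km_k\,(Az-Az')_k\,\ell(q_k)=0 .
\end{equation}
For $B\subset\R^2$, let $\beta(B)$ be the maximum of $A(z)$ over the probability vectors supported on the bodies in $B$, with $\beta(B)=-\infty$ if there are none. A maximizer $z$ satisfies $(Az)_k=\beta(B)$ on its support, by the Lagrange multiplier rule, and $(Az)_k>0$ off its support. Hence
\begin{equation}\label{eq:max}
(Az)_k\geq\min\{\beta(B),0\}\qquad\text{for all }k .
\end{equation}

We first use \eqref{eq:affine} to cover the bodies by discs on which $\beta$ is negative, with a quantitative bound. We then glue these local estimates together.

\subsection{Estimates on small discs}

\begin{lem}\label{lem:scales}
There is an absolute constant $\eps\in(0,10^{-3})$ with the following property. Suppose that $\beta(B(p,r))\geq0$. Let $(y_\gamma)$ be a finite family of points such that any two of the distances $\rho_\gamma\defeq|y_\gamma-p|>0$ differ by a factor of at least $2$. Assume that, for some numbers $\Lambda_\gamma\geq1$,
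\[
r\leq\eps\rho_\gamma,\qquad \beta\big(B(y_\gamma,\eps\rho_\gamma)\big)\geq-\Lambda_\gamma\rho_\gamma^{-3}.
\]
Then $\sum_\gamma\Lambda_\gamma^{-1}\leq C$.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\eps$, which is taken sufficiently small.

\emph{Step 1: reduction.} We shall use only \eqref{eq:affine}, \eqref{eq:max} and the off-diagonal entries of $A$. We may therefore translate and rescale the plane, rescaling $A$ accordingly. Let $p=0$. After splitting the family into a bounded number of subfamilies, we may assume that the $\rho_\gamma$ differ by factors of at least $100$, and that $|y_\gamma/\rho_\gamma-e|\leq1/100$ for a fixed unit vector $e$. Set
\[
B_\gamma\defeq B(y_\gamma,\eps\rho_\gamma),\qquad
w_\gamma\defeq\rho_\gamma^{-3}\sum_{q_k\in B_\gamma}m_k>0,\qquad w\defeq\sum_\gamma w_\gamma .
\]
It suffices to show that any two distinct indices, which we call $1$ and $2$, satisfy
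\begin{equation}\label{eq:goal}
w\leq C(\Lambda_1w_1+\Lambda_2w_2).
\end{equation}
Indeed, we then have $\Lambda_\gamma^{-1}\leq2Cw_\gamma/w$ for all indices but at most one.

We may assume that $\rho_1=1$ and $\rho_2\leq1/100$. We reserve the label $3$ for the disc $B_3\defeq B(0,r)$, which is not a member of the family. All these discs are disjoint.

\emph{Step 2: two instances of \eqref{eq:affine}.} For $j=1,2,3$, let $z^j$ be a maximizer for $\beta(B_j)$, and put
\[
b_j\defeq\sum_iz^j_iq_i\in B_j,\qquad \phi_j(y)\defeq\sum_iz_i^j|y-q_i|^{-3}\quad(y\notin B_j),
\]
the sums being taken over the support of $z^j$. Then $(Az^j)_k=\phi_j(q_k)$ if $q_k\notin B_j$. For $a=1,2$, consider the affine function
\[
H_a(y)\defeq\frac{|y-b_{a+1}|^2-|y-b_a|^2}{\rho_a}=2v_a\cdot y-h_a .
\]
Here $v_a=(b_a-b_{a+1})/\rho_a$ satisfies $|v_a-e|\leq0.03$, and $0.99\rho_a\leq h_a\leq1.01\rho_a$. Let $\ell_a\defeq H_a+\kappa_a$, where the constants $\kappa_a$, with $|\kappa_a|\leq C\eps^2\rho_a$, will be chosen in Step~3. On the set of bodies define
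\[
\Psi_a(q_k)\defeq(Az^a-Az^{a+1})_k\,\frac{\ell_a(q_k)}{\rho_a},\qquad
\Psi\defeq\Psi_1+\frac1{40}\Psi_2 .
\]
By \eqref{eq:affine},
\begin{equation}\label{eq:zero}
\sum_km_k\Psi(q_k)=0 .
\end{equation}

We estimate $\Psi_a$ first on $\mathcal N_a\defeq B(b_a,\rho_a/5)\cup B(b_{a+1},\rho_a/5)$. The quotient $\ell_a/\rho_a$ lies in $[1/2,2]$ on the first disc and in $[-2,-1/2]$ on the second. If $\{j,j'\}=\{a,a+1\}$, then on $B(b_j,\rho_a/5)$ we have $\phi_{j'}\leq3\rho_a^{-3}$, and also $\phi_j\geq100\rho_a^{-3}$ outside $B_j$. Together with \eqref{eq:max}, this gives
\begin{equation}\label{eq:near}
\Psi_a\geq\tfrac14\phi_j\ \text{ on }B(b_j,\rho_a/5)\setminus B_j,
\qquad
\Psi_a\geq2\min\{\beta(B_j),0\}-6\rho_a^{-3}\ \text{ on }B_j .
\end{equation}

Now let $y\notin\mathcal N_a$ and $j\in\{a,a+1\}$. Then $|y-b_j|\asymp\rho_a+|y|$, and $z^j$ is supported within $2\eps\rho_a$ of its barycenter $b_j$. When we expand in $q_i-b_j$, the first-order terms cancel. So $|y-b_j|^3\phi_j(y)-1$ is $O(\eps^2\rho_a^2|y-b_j|^{-2})$, and its gradient is $O(\eps^2\rho_a^2|y-b_j|^{-3})$. It follows that
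\begin{equation}\label{eq:taylor}
\widetilde H_a\defeq\frac{\phi_{a+1}^{-2/3}-\phi_a^{-2/3}}{\rho_a}=H_a+R_a,
\qquad |R_a|\leq C\eps^2\rho_a,\qquad|\nabla R_a|\leq\frac{C\eps^2\rho_a}{\rho_a+|y|}.
\end{equation}
The mean value theorem for $x\mapsto x^{-3/2}$ shows that, at a body $y\notin\mathcal N_a$,
\begin{equation}\label{eq:product}
\Psi_a=\omega_a\widetilde H_a\ell_a,\qquad\omega_a\asymp(\rho_a+|y|)^{-5}.
\end{equation}
Both $\widetilde H_a$ and $\ell_a$ differ from $H_a$ by $O(\eps^2\rho_a)$. Thus, at such a body,
\begin{equation}\label{eq:far}
\Psi_a\geq-\frac{C\eps^4\rho_a^2}{(\rho_a+|y|)^5},
\qquad\text{and}\qquad
\Psi_a\geq\frac{cH_a^2}{(\rho_a+|y|)^5}\quad\text{if }|H_a|\geq\frac{\rho_a}{10}.
\end{equation}

\emph{Step 3: choice of $\kappa_1,\kappa_2$.} We choose these constants so that $\Psi\geq0$ on
\[
Z\defeq\{y\in\R^2:\ |H_1(y)|\leq1/10,\ |H_2(y)|\leq1/10\}.
\]
If $Z$ is empty, take $\kappa_1=\kappa_2=0$. Otherwise, every $y\in Z$ satisfies $v_1\cdot y\geq0.445$ and $|v_2\cdot y|\leq0.056$. In particular $|y|\geq0.4$, and $Z$ is disjoint from $\mathcal N_1\cup\mathcal N_2$. With $D\defeq|\det(v_1,v_2)|$ we also have
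\[
D|y|=\big|(v_1\cdot y)v_2-(v_2\cdot y)v_1\big|\geq1/3 .
\]
Hence $D>0$, the set $Z$ is a compact parallelogram, and $|\nabla R_a|\leq C\eps^2D$ on $Z$. Write $H=(H_1,H_2)$, and likewise $\widetilde H$, $R$ and $\ell$. For $y,y'\in Z$ we get
\[
|R(y)-R(y')|\leq C\eps^2D|y-y'|\leq C\eps^2|H(y)-H(y')| .
\]
Since $\widetilde H=H+R$ and $\eps$ is small, this implies $|R(y)-R(y')|\leq C\eps^2|\widetilde H(y)-\widetilde H(y')|$.

Let $y_0$ minimize $|\widetilde H|$ on $Z$, and set $\kappa_a\defeq R_a(y_0)$. Then on $Z$
\[
|\ell-\widetilde H|=|R(y_0)-R|\leq C\eps^2|\widetilde H| .
\]
As $\omega_1\asymp\omega_2$ on $Z$, formula \eqref{eq:product} yields $\Psi\geq(c-C\eps^2)\,\omega_1|\widetilde H|^2\geq0$ there.

\emph{Step 4: $\Psi\geq0$ at every body $y\notin B_1\cup B_2$.} On $B_3$, \eqref{eq:near} gives $\Psi_1\geq\phi_2/4\geq\rho_2^{-3}/5$ and $\Psi_2\geq-6\rho_2^{-3}$, because $\beta(B_3)\geq0$. So $\Psi\geq0$ on $B_3$. By Step~3 we may now assume that $y\notin B_3\cup Z$, and that one of $\Psi_1(y),\Psi_2(y)$ is negative. By \eqref{eq:near} and \eqref{eq:far}, the inequality $\Psi_a(y)<0$ forces $y\notin\mathcal N_a$ and $|H_a(y)|<\rho_a/10$.

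If $\Psi_1(y)<0$, then $|y|\geq0.4$, and $|H_2(y)|>1/10$ since $y\notin Z$. Now \eqref{eq:far} gives $\Psi(y)\geq(c-C\eps^4)|y|^{-5}\geq0$.

If $\Psi_2(y)<0$, then $|H_1(y)|>1/10$. For $y\in B(b_2,1/5)$ we have $\Psi_1(y)\geq\phi_2(y)/4\geq c(\rho_2+|y|)^{-3}$. Otherwise $|y|\geq1/6$, and $\Psi_1(y)\geq c|y|^{-5}$ by \eqref{eq:near} or \eqref{eq:far}. In both cases
\[
\Psi(y)\geq(c-C\eps^4)\,\rho_2^2(\rho_2+|y|)^{-5}\geq0 .
\]

\emph{Step 5: conclusion.} Let $\gamma\neq1,2$ be an index of the family and let $a\in\{1,2\}$. If $\rho_\gamma\geq100\rho_a$, then $H_a\geq\rho_\gamma$ on $B_\gamma$, and $\Psi_a\geq c\rho_\gamma^{-3}$ there by \eqref{eq:far}. If $\rho_\gamma\leq\rho_a/100$, then $B_\gamma\subset B(b_{a+1},\rho_a/5)\setminus B_{a+1}$, and $\Psi_a\geq\phi_{a+1}/4$ there. Since $\phi_3\geq(2\rho_\gamma)^{-3}$ on $B_\gamma$, in all cases $\Psi_1\geq0$ and $\Psi_2\geq c\rho_\gamma^{-3}$ on $B_\gamma$.

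On $B_1$ we have $\Psi_2\geq0$ by \eqref{eq:far}. Hence \eqref{eq:near} gives $\Psi\geq-C\Lambda_j\rho_j^{-3}$ on $B_j$ for $j=1,2$. Inserting these bounds and Step~4 into \eqref{eq:zero}, we obtain
\[
c\sum_{\gamma\neq1,2}w_\gamma\leq C(\Lambda_1w_1+\Lambda_2w_2).
\]
This proves \eqref{eq:goal}, because $\Lambda_1,\Lambda_2\geq1$.
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\begin{lem}\label{lem:cover}
There are a $1$-Lipschitz function $\varrho:\R^2\to[0,\infty)$ with at most $C$ zeros and a finite family $\W$ of disjoint half-open dyadic squares, each containing a body, which covers all bodies with $\varrho>0$. If $y_W$ and $t_W$ denote the center and the side of $W\in\W$, then:
\begin{itemize}
\item[(a)] $\varrho\asymp t_W$ on $B(y_W,3t_W)$;
\item[(b)] at most $C$ squares of $\W$ have any given side;
\item[(c)] the numbers $\Lambda_W\defeq-t_W^3\,\beta(B(y_W,2t_W))$ are positive, and $\sum_{W}(1+\Lambda_W)^{-1}\leq C$.
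\end{itemize}
\end{lem}

\begin{proof}
Consider the sets $J$ of bodies with $\beta(J)\geq0$. There is at least one, since $A(M\one)>0$. Choose a point $p_J\in J$ for each. Go through these sets in order of non-decreasing diameter, and retain $J$ if $|p_J-p_{J'}|>\diam J/\eps$ for every previously retained $J'$. Let $p_1,\dots,p_N$ and $r_1,\dots,r_N$ be the points and diameters of the retained sets. Then
\[
\beta(B(p_a,r_a))\geq0,\qquad |p_a-p_b|>\max\{r_a,r_b\}/\eps\quad(a\neq b).
\]

We claim that $N\leq C$. Suppose that $N\geq2\cdot36^h$. By repeatedly cutting an enclosing square into $36$ equal squares, we find sets $\{p_1,\dots,p_N\}=Y_0\supset\dots\supset Y_h$, each with at least two points, such that $\diam Y_{j+1}\leq\diam Y_j/4$. Take $p\in Y_h$, and let $y_j\in Y_j$ be farthest from $p$. Then $0<|y_{j+1}-p|\leq|y_j-p|/2$. Lemma~\ref{lem:scales}, with all $\Lambda_j=1$, gives $h\leq C$. This proves the claim.

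Define
\[
\varrho(y)\defeq\min_a\,(|y-p_a|+r_a),\qquad\theta\defeq\eps/8 .
\]
The maximal dyadic squares $W$ with $t_W\leq\theta\inf_W\varrho$ partition $\{\varrho>0\}$. Let $\W$ consist of those that contain a body. By maximality, $t_W\leq\theta\varrho\leq3t_W$ on $W$. This gives (a). It also gives (b), since $y_W$ lies within $3t_W/\theta$ of some $p_a$.

Suppose that a set of bodies $J\subset B(y_W,2t_W)$ has $\beta(J)\geq0$. By construction there is an $a$ with $r_a\leq\diam J\leq4t_W$ and $|p_J-p_a|\leq4t_W/\eps$. Then $\varrho(y_W)\leq(6+4/\eps)t_W<t_W/\theta$, which is impossible. Hence $\Lambda_W>0$.

Finally, fix $a$ and consider the squares with $\varrho(y_W)=\rho_W+r_a$, where $\rho_W\defeq|y_W-p_a|$. Those with $r_a>\eps\rho_W$ have $t_W\asymp r_a$, so there are at most $C$ of them. The others satisfy $t_W\asymp\rho_W$ and $2t_W\leq\eps\rho_W$, whence
\[
\beta\big(B(y_W,\eps\rho_W)\big)\geq-C(1+\Lambda_W)\rho_W^{-3}.
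\]
By (b), they split into at most $C$ families in each of which the $\rho_W$ differ by factors of at least $2$. Applying Lemma~\ref{lem:scales} to each family and summing over $a$ proves (c).
\end{proof}

By (a) and (b), each point lies in at most $C$ of the discs $B(y_W,3t_W)$. Each of these discs meets at most $C$ squares of $\W$, all with side comparable to $t_W$.

\subsection{Localization}

Let $E$ be a subspace of maximal dimension $d$ on which $A\geq0$ and whose vectors vanish at the bodies with $\varrho=0$. Then $d\geq n-\iota-C$, and we may assume that $d\geq1$. In what follows we disregard the bodies at which all vectors of $E$ vanish. Given a basis $z^1,\dots,z^d$ of $E$, write
\[
(z_i^1,\dots,z_i^d)=F_i\nu_i,\qquad F_i>0,\quad\nu_i\in\R^d,\quad|\nu_i|=1,\qquad a_i\defeq\varrho(q_i)^{-3/2}F_i .
\]
Following Lewis~\cite{Lewis}, among the bases with $\sum_ia_i=d$ we choose one of maximal determinant with respect to a fixed basis. Differentiating with respect to a change of basis gives $\operatorname{tr}T=\sum_ia_i\langle T\nu_i,\nu_i\rangle$ for every $d\times d$ matrix $T$. Thus
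\begin{equation}\label{eq:lewis}
\sum_ia_i\langle\nu_i,e\rangle^2=|e|^2\qquad\text{for all }e\in\R^d .
\end{equation}
In particular $a_i\leq1$. Put
\[
\zeta_W\defeq t_W^{-3/2}\sum_{q_i\in W}F_i,\qquad\text{so that}\qquad\sum_W\zeta_W\asymp d .
\]
For a family $\psi=(\psi_i)$ of vectors in a Euclidean space, define
\[
\E(\psi)\defeq\sum_{i<k}F_iF_k\frac{|\psi_i-\psi_k|^2}{r_{ik}^3}.
\]
Suppose that the $\psi_i$ are unit vectors with components $\psi_i^j$, and let $\psi^jF\defeq(\psi_i^jF_i)_i$. Since $\langle\psi_i,\psi_k\rangle=1-\frac12|\psi_i-\psi_k|^2$, we have the localization formula
\begin{equation}\label{eq:ims}
\sum_jA(\psi^jF)=A(F)-\E(\psi).
\end{equation}
For $\psi=\nu$ the left side is $\sum_jA(z^j)\geq0$. Hence
\begin{equation}\label{eq:nu}
\E(\nu)\leq A(F).
\end{equation}

We now construct a partition of unity adapted to $F$ and $\nu$. Letting the cutoffs depend on $\nu_i$ is what makes the logarithmic error linear in $d$.

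\begin{lem}\label{lem:cutoff}
There are unit vectors $\chi_i=(\chi_i^W)_{W\in\W}$ with non-negative components such that $\chi_i^W\geq c$ if $q_i\in W$, $\chi_i^W=0$ if $q_i\notin B(y_W,2t_W)$, and
\[
\E(\chi)\leq\tfrac12\E(\nu)+C\sum_W\zeta_W^2+Cd\log n .
\]
\end{lem}

\begin{proof}
Let $\delta>0$ be small. The constants do not depend on $\delta$ until it is fixed at the end. Fix $W\in\W$, and write $t=t_W$, $\hat B=B(y_W,3t)$ and $x_i=|q_i-y_W|/t$. For $e\in\R^d$, define a measure on $\R$ and the square root of its maximal function by
\[
\mu_e\defeq t^{-3/2}\sum_{q_i\in\hat B}F_i\langle\nu_i,e\rangle^2\,\mathrm{Dirac}_{x_i},
\qquad
N_e(x)\defeq\sup_{r>0}\Big(\frac{\mu_e([x-r,x+r])}{r}\Big)^{1/2}.
\]
By \eqref{eq:lewis}, $\mu_e$ has mass at most $C|e|^2$. By the Hardy--Littlewood weak-type inequality, the set $\{N_e>T\}$ has Lebesgue measure at most $C|e|^2/T^2$. Therefore $\int_1^2N_e\leq C|e|$. Moreover, $e\mapsto N_e(x)$ is a seminorm whenever $x$ is not one of the $x_i$. For $|e|=1$ set
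\[
\varphi_e(x)\defeq\min\Big\{1,\ 2\int_{[1,2]\cap[x,\infty)}(1-\delta N_e)_+\Big\}.
\]
For small $\delta$, this function equals $1$ for $x\leq1$. It vanishes for $x\geq2$, it is $2$-Lipschitz, and
\[
|\varphi_e(x)-\varphi_{e'}(x)|\leq2\delta\int_1^2N_{e-e'}\leq C\delta|e-e'| .
\]

Define $\eta_i^W\defeq\varphi_{\nu_i}(x_i)$, $\eta_i\defeq(\eta_i^W)_W$ and $\chi_i\defeq\eta_i/|\eta_i|$. Since $1\leq|\eta_i|\leq C$, the components of $\chi$ have the stated properties. The projection onto the unit ball is $1$-Lipschitz, so $\E(\chi)\leq\sum_W\E(\eta^W)$.

\emph{Pairs not contained in $\hat B$.} Such a pair contributes to $\E(\eta^W)$ only if, say, $q_i\in B(y_W,2t)$ and $q_k\notin\hat B$. Then $r_{ik}\geq t\geq c\varrho(q_i)$, and $\varrho(q_k)\leq\varrho(q_i)+r_{ik}\leq Cr_{ik}$. Each pair occurs for at most $C$ squares. Summed over $W$, these contributions are at most
\[
C\sum_{i,k}\frac{F_iF_k}{\max\{\varrho(q_i),\varrho(q_k)\}^3}
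\leq C\sum_{W,W'}\zeta_W\zeta_{W'}\Big(\frac{\min\{t_W,t_{W'}\}}{\max\{t_W,t_{W'}\}}\Big)^{3/2}
\leq C\sum_W\zeta_W^2 .
\]
The last step uses Lemma~\ref{lem:cover}(b) and $2\zeta_W\zeta_{W'}\leq\zeta_W^2+\zeta_{W'}^2$.

\emph{Pairs contained in $\hat B$.} For these,
\[
|\eta_i^W-\eta_k^W|^2\leq C\delta^2|\nu_i-\nu_k|^2+2b_{ik}^2,
\qquad b_{ik}\defeq|\varphi_{\nu_i}(x_i)-\varphi_{\nu_i}(x_k)|\leq2r_{ik}/t .
\]
We estimate the sum of the terms $F_iF_kb_{ik}^2/r_{ik}^3$ over three classes, which cover all such pairs.

First, the pairs with $r_{ik}\geq\delta t$ contribute at most $4\delta^{-1}t^{-3}(\sum_{q_i\in\hat B}F_i)^2$. The sum of these quantities over $W$ is at most $C\delta^{-1}\sum_W\zeta_W^2$.

Second, the pairs with $r_{ik}<\delta t$ and $|\nu_i-\nu_k|\geq1$ satisfy $b_{ik}^2\leq4\delta^2|\nu_i-\nu_k|^2$. Summed over $W$, they contribute at most $C\delta^2\E(\nu)$.

Third, consider the pairs with $|\nu_i-\nu_k|<1$, for which $\langle\nu_i,\nu_k\rangle>1/2$. Fix $i$. For $q_k\in\hat B$ put
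\[
g_k\defeq t^{-3/2}F_k\langle\nu_k,\nu_i\rangle^2,\qquad
T_k\defeq\sum_{q_j\in\hat B,\ r_{ij}\leq r_{ik}}g_j ,
\]
where the sum includes $j=i$. If $b_{ik}\neq0$, then $N_{\nu_i}(x)<1/\delta$ for some $x$ between $x_i$ and $x_k$. Every $j$ occurring in $T_k$ has $|x_j-x|\leq2r_{ik}/t$. Hence $T_k\leq2\delta^{-2}r_{ik}/t$, and for a pair in the third class
\[
\frac{F_kb_{ik}^2}{r_{ik}^3}\leq\frac{16\,g_k}{t^{1/2}r_{ik}}\leq\frac{32}{\delta^2t^{3/2}}\,\frac{g_k}{T_k}.
\]
Order the bodies of $\hat B$ by distance from $q_i$, and apply $1-x^{-1}\leq\log x$ to the ratios of consecutive partial sums of the $g_k$. Since $g_i\asymp a_i$ and $\sum_kg_k\leq C$, this gives
\[
\sum_{k\neq i}\frac{g_k}{T_k}\leq\log\frac{\sum_kg_k}{g_i}\leq\log\frac C{a_i}.
\]
Multiply by $F_i$ and sum over $i$ and $W$. By concavity of the logarithm, the third class contributes at most
\[
C\delta^{-2}\sum_ia_i\log\frac C{a_i}\leq C\delta^{-2}d\log\frac{Cn}d\leq C\delta^{-2}d\log n .
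\]

Altogether,
\[
\E(\chi)\leq C\delta^2\E(\nu)+C\delta^{-1}\sum_W\zeta_W^2+C\delta^{-2}d\log n .
\]
It remains to take for $\delta$ a sufficiently small absolute constant.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:index}]
The vector $\chi^WF$ is non-negative and supported in $B(y_W,2t_W)$. The sum of its entries is at least $c\,t_W^{3/2}\zeta_W$. So $A(\chi^WF)\leq-c\Lambda_W\zeta_W^2$. By \eqref{eq:nu} and \eqref{eq:ims},
\[
\E(\nu)\leq A(F)\leq\E(\chi)-c\sum_W\Lambda_W\zeta_W^2 .
\]
Lemma~\ref{lem:cutoff} now gives
\begin{equation}\label{eq:upper}
\E(\nu)+\sum_W\Lambda_W\zeta_W^2\leq C\sum_W\zeta_W^2+Cd\log n .
\end{equation}

To absorb the first term on the right, cut each $W$ into $h^2$ equal squares $\Delta$, and keep in $\E(\nu)$ only the pairs lying in a common $\Delta$. Using $1-x\geq\frac12(1-x^2)$, we obtain
\begin{align*}
\E(\nu)&\geq c\sum_W\frac{h^3}{t_W^3}\sum_{\Delta\subset W}\ \sum_{q_i,q_k\in\Delta}F_iF_k\big(1-\langle\nu_i,\nu_k\rangle^2\big)\\
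&\geq ch\sum_W\zeta_W^2-Ch^3\sum_W\zeta_W .
\end{align*}
In the last step we used the Cauchy--Schwarz inequality over the $h^2$ squares, and the bound $\sum_{q_k\in W}F_k\langle\nu_i,\nu_k\rangle^2\leq Ct_W^{3/2}$, which follows from \eqref{eq:lewis}. Taking for $h$ a large absolute constant, we deduce from \eqref{eq:upper} that
\[
\sum_W(1+\Lambda_W)\zeta_W^2\leq Cd\log n .
\]
Finally, by Lemma~\ref{lem:cover}(c),
\[
d^2\leq C\Big(\sum_W\zeta_W\Big)^2\leq C\Big(\sum_W\frac1{1+\Lambda_W}\Big)\Big(\sum_W(1+\Lambda_W)\zeta_W^2\Big)\leq Cd\log n .
\]
Hence $n-\iota\leq d+C\leq C\log n$.
\end{proof}

\section{Perturbations of degenerate critical sets}\label{sec:abstract}

This section provides the topological part of Theorem~\ref{thm:main}. We first state the two classical results that we need. The first is the Lusternik--Schnirelmann theorem in relative form; see~\cite[Chapter~II]{Chang}.

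\begin{prop}\label{prop:LS}
Let $g$ be a smooth function on a manifold, and let $c_-<c_+$ be regular values such that $g^{c_+}$ is compact. Suppose that $\kappa\smile w^{j-1}\neq0$ for some $\kappa\in H^*(g^{c_+},g^{c_-};\Z_2)$ and $w\in H^1(g^{c_+};\Z_2)$. Then $g$ has at least $j$ critical points in $g^{-1}(c_-,c_+)$.
\end{prop}

The second combines semialgebraic choice with the fact that a bounded semialgebraic function of one variable is piecewise analytic and has one-sided limits; see~\cite{BCR,vdD}.

\begin{prop}\label{prop:choice}
Let $\mathcal Z\subset(0,1)\times\R^m$ be a bounded semialgebraic set whose fiber $\mathcal Z_t$ has at least $j$ points for all small $t>0$. Then there are $t_0>0$ and continuous curves $p_1,\dots,p_j:[0,t_0)\to\R^m$, analytic on $(0,t_0)$, such that $p_1(t),\dots,p_j(t)$ are distinct points of $\mathcal Z_t$ for $0<t<t_0$.
\end{prop}

In the next statement, $P$ is any real-analytic manifold and $f:P\to\R$ is any analytic function. Visibility is defined by \eqref{eq:visible}.

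\begin{thm}\label{thm:persist}
Let $K\subset f^{-1}(c)$ be a compact set of critical points of $f$, and let $N$ be a compact neighborhood of $K$ containing no other critical point. Let $\pi:\mathbb P(E)\to P$ be the projectivization of a real vector bundle of rank $\alpha\geq1$. Let $(g_t)$ be a smooth family of functions on $\mathbb P(E)$ with $g_0=f\circ\pi$. If $K$ is visible over some field, then $g_t$ has a critical point in $\pi^{-1}(N)$ for all small $t$. If $K$ is visible over $\Z_2$, then it has at least $\alpha$ such points.
\end{thm}

\begin{proof}
We first remove the other critical points from the level $c$. Let $f_1$ be smooth, proper, bounded below, and equal to $f$ near $N$. Let $\psi:P\to[0,1]$ be smooth, equal to $0$ near $K$ and to $1$ outside $N$. Set $\tilde f\defeq f_1+\delta\psi$, where $\delta>0$ is small and $c-\delta$ is a regular value of $f_1$. The critical points of $\tilde f$ outside $K$ form a closed set disjoint from $\tilde f^{-1}(c)$. By properness, this set is disjoint from $\tilde f^{-1}[c-\eta,c+\eta]$ for some $\eta>0$.

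Put $P^\pm\defeq\tilde f^{\,c\pm\eta}$. The negative gradient flow gives a deformation retraction of $\tilde f^{\,c}\setminus K$ onto $P^-$. Since $\tilde f$ is analytic near $K$, it also gives one of $P^+$ onto $\tilde f^{\,c}$, by \L ojasiewicz's theorem~\cite{Loj}. By excision,
\[
H_*(P^+,P^-;\mathbb K)\cong H_*(f^c,f^c\setminus K;\mathbb K).
\]

Choose a smooth cutoff $\varphi$, equal to $1$ near $K$, with compact support in the interior of $N\cap\{\tilde f=f\}\cap\{|f-c|<\eta/2\}$. Define
\[
\tilde g_t\defeq\tilde f\circ\pi+(\varphi\circ\pi)(g_t-g_0).
\]
For small $t$, the numbers $c\pm\eta$ are regular values of $\tilde g_t$, with sublevel sets $X^\pm\defeq\pi^{-1}(P^\pm)$. All critical points between these levels lie over the interior of $\{\varphi=1\}$, so they are critical points of $g_t$ in $\pi^{-1}(N)$.

If there are none, then $X^-\hookrightarrow X^+$ is a homotopy equivalence. Since $\pi$ is a fiber bundle with connected fibers, $P^-\hookrightarrow P^+$ is then a weak homotopy equivalence. So $K$ is not visible over any field. This proves the first claim.

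If $K$ is visible over $\Z_2$, pick $0\neq\kappa\in H^*(P^+,P^-;\Z_2)$. Let $w$ be the first Stiefel--Whitney class of the tautological line bundle on $\mathbb P(E)$. The classes $1,w,\dots,w^{\alpha-1}$ restrict to a basis of the cohomology of each fiber. By the Leray--Hirsch theorem, $\pi^*\kappa\smile w^{\alpha-1}\neq0$ in $H^*(X^+,X^-;\Z_2)$. Proposition~\ref{prop:LS} gives the second claim.
\end{proof}

\section{Branches bifurcating from planar central configurations}\label{sec:bif}

We return to the $n$-body problem. Fix a critical component $K$, with $f|_K=c>0$. Let $N\subset P$ be a small compact neighborhood of $K$ which contains no other critical point and whose preimage among the normalized configurations is semialgebraic. On $\widetilde X$, and hence on $\mathbb P(V)$, define
\[
G_t(u,\xi)\defeq\sum_{i<k}\frac{m_im_k}{\sqrt{|u_i-u_k|^2+t(\xi_i-\xi_k)^2}} .
\]
Over a neighborhood of $N$, this function is analytic and semialgebraic for small $|t|$, and $G_0(u,\xi)=f(u)$. For $t\geq0$ and $q=(\sqrt t\,\xi,0,u)$ we have $G_t(u,\xi)=U(q)$. Set
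\[
\lambda(t,u,\xi)\defeq\sum_{j=1}^2\langle L(q)u^j,u^j\rangle_M,\qquad
s(t,u,\xi)\defeq\frac{\langle L(q)\xi,\xi\rangle_M}{\lambda(t,u,\xi)} .
\]
Both are positive, $\lambda(0,u,\xi)=f(u)$, and
\begin{equation}\label{eq:dt}
\partial_tG_t=-\tfrac12\lambda s .
\end{equation}

\begin{lem}\label{lem:crit}
Let $t>0$ be sufficiently small. If $(u,\xi)$ is a critical point of $G_t$ over $N$, then $q=(\sqrt t\,\xi,0,u)$ solves \eqref{eq:bal} with parameter $s(t,u,\xi)$.
\end{lem}

\begin{proof}
Put $x=\sqrt t\,\xi$. Then $(x,u^1,u^2)\in(\one^\perp)^3$ is a critical point of $U$ under the constraints $|u^1|_M^2+|u^2|_M^2=1$, $|x|_M^2=t$ and $\langle x,u^j\rangle_M=0$. So there are multipliers $\lambda,\lambda'$ and $\mu=(\mu_1,\mu_2)$ with
\[
Lu^j=\lambda u^j+\mu_jx,\qquad Lx=\lambda'x+\mu_1u^1+\mu_2u^2 .
\]
The identity $\langle Lu^j,x\rangle_M=\langle u^j,Lx\rangle_M$ reads $t\mu=\Gamma\mu$, where $\Gamma$ is the Gram matrix of $u^1,u^2$. The eigenvalues of $\Gamma$ are bounded away from zero over $N$. Hence $\mu=0$ for small $t$, and \eqref{eq:eigen} follows.
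\end{proof}

\begin{lem}\label{lem:arcs}
Let $\mathcal Y$ be a semialgebraic set of triples $(t,u,\xi)$, with $0<t<1$ and $[u]\in N$, which is invariant under $O(2)\times\{\pm1\}$. Suppose that $\mathcal Y_t$ contains at least $j$ critical orbits of $G_t$ for all small $t>0$. Then $j$ distinct branches bifurcate from $K$, and they lie in $\mathcal Y$ for $t>0$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:choice} to the set formed by the lexicographically smallest points of the critical orbits in $\mathcal Y_t$. By Lemma~\ref{lem:crit}, the resulting curves are branches. They are distinct by the last paragraph of Section~\ref{sec:def}. Their initial points are critical points of $G_0$ over $N$, and therefore lie over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $T_u$ be the orthogonal compression of $L(u)/f(u)$ to $V(u)$. For $[u]\in K$, its eigenvalues are the normal eigenvalues. On a small connected neighborhood of $K$, neither $a$ nor $b$ is an eigenvalue of $T_u$. There we have a smooth orthogonal splitting $V=E\oplus E'$, where $E$ is the spectral subbundle of $(a,b)$ and has rank $\alpha$. We take $N$ inside this neighborhood.

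Near the unit sphere bundle of $E$, write $\xi=(e+\zeta)/(1+|\zeta|_M^2)^{1/2}$, with $e\in E_u$ a unit vector and $\zeta\in E'_u$. By \eqref{eq:dt}, $G_t=f+tR_t$, where $R_t$ is smooth in all variables and
\[
R_0(u,e,\zeta)=-\frac{f(u)}2\,\frac{\langle T_ue,e\rangle_M+\langle T_u\zeta,\zeta\rangle_M}{1+|\zeta|_M^2}.
\]
At $\zeta=0$ we have $\partial_\zeta R_0=0$, and the Hessian in $\zeta$ is
\[
-f(u)\big(T_u|_{E'_u}-\langle T_ue,e\rangle_M\,I\big).
\]
It is invertible, because $\langle T_ue,e\rangle_M\in(a,b)$ while $T_u|_{E'_u}$ has no eigenvalue in $[a,b]$.

By the implicit function theorem, the equation $\partial_\zeta R_t=0$ has a unique small solution $\zeta(t,u,e)=O(t)$ for small $|t|$, uniformly over a neighborhood of $N$. By uniqueness it is $O(2)$-invariant and odd in $e$. Restricting $G_t$ to its graph gives a smooth family $g_t$ on $\mathbb P(E)$, with $g_0=f\circ\pi$. Since $\partial_\zeta G_t=0$ on the graph, distinct critical points of $g_t$ give distinct critical points of $G_t$ on $\mathbb P(V)$. At these points $s=\langle T_ue,e\rangle_M+O(t)$, which lies in $[a,b]$ for $[u]\in N$ and small $t$.

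Theorem~\ref{thm:persist} provides at least one such point, or at least $\alpha$ if $K$ is visible over $\Z_2$. Lemma~\ref{lem:arcs}, with $\mathcal Y=\{a\leq s\leq b\}$, gives the corresponding number of branches. Each initial parameter is a normal eigenvalue in $[a,b]$, and so lies in $(a,b)$.

\medskip
(ii) Apply (i) to small disjoint intervals around the distinct normal eigenvalues of $\hat q$. Branches with different initial parameters have different initial points in $\mathbb P(V)$, so they are distinct. The multiplicities add up to $n-3$. Those of the eigenvalues larger than $1$ add up to $\iota(\hat q)$, which is at least $n-C_0\log n$ by Theorem~\ref{thm:index}.

\medskip
(iii) We may take $N$ so small that $f\geq c$ near $N$. Then $f>c$ on $N\setminus K$, because any point of $N$ with $f=c$ is critical. Choose $[u_0]\in K$ at which $j\defeq\iota(u_0)$ is maximal. The eigenvectors of $T_{u_0}$ with eigenvalue larger than $1$ span a projective subspace $\Sigma\cong\R P^{j-1}$ of the fiber of $\mathbb P(V)$. Choose $\sigma>1$ smaller than all these eigenvalues, and let
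\[
\mathcal Y\defeq\big\{(t,u,\xi):\ 0<t<1,\ [u]\in N,\ G_t(u,\xi)\leq c(1-\sigma t/2)\big\}.
\]
For small $t>0$ we have $G_t>c$ over $\partial N$. So $\mathcal Y_t$ is a compact set lying over the interior of $N$. By \eqref{eq:dt}, we also have $\max_\Sigma G_t<c(1-\sigma t/2)$.

Apply Proposition~\ref{prop:LS} to $G_t$ on $\mathbb P(V)|_{\operatorname{int}N}$. Take $c_-$ below the minimum, and take for $c_+$ a regular value between the two sides of the last inequality. Let $\kappa=1$, and let $w$ be the tautological class, so that $w^{j-1}$ is nonzero on $\Sigma$. We obtain $j$ critical orbits in $\mathcal Y_t$, and Lemma~\ref{lem:arcs} gives $j$ distinct branches in $\mathcal Y$.

Each of these branches consists of critical points of $G_t$. By \eqref{eq:dt}, the derivative of $G_t(u(t),\xi(t))$ therefore tends to $-c\,s(0)/2$ as $t\to0$. Hence
\[
G_t(u(t),\xi(t))=c\big(1-s(0)t/2\big)+o(t).
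\]
Comparison with the definition of $\mathcal Y$ gives $s(0)\geq\sigma>1$. Theorem~\ref{thm:index} gives $j\geq n-C_0\log n$.

Finally, $U$ attains its minimum on the normalized planar configurations. A minimizer is non-collinear, since collinear central configurations have positive Morse index. Its critical component consists of minimizers, because $f$ is constant on it.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Nested polygons}

We prove the second assertion of Theorem~\ref{thm:index}. For a large integer $N$ put
\[
\tau\defeq\frac1{4N}\sum_{j=1}^{N-1}\frac1{\sin(\pi j/N)}\geq\frac{\log N}{4\pi},
\qquad h\defeq\lfloor\tau/64\rfloor,\qquad n\defeq hN .
\]
Consider $h$ homothetic regular $N$-gons centered at the origin, with radii $R_a=2^a$, $1\leq a\leq h$. Give each vertex of the $a$-th polygon the mass $\sigma_aR_a^3/N$. Define
\[
\Phi_b(y)\defeq\frac{R_b^3}N\sum_{v\neq y}\frac{y-v}{|y-v|^3},
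\]
where $v$ runs over the vertices of the $b$-th polygon. By symmetry, $\Phi_b(y)=T_{ab}\,y$ at the vertices of the $a$-th polygon, for some real numbers $T_{ab}$. The configuration is central with $\lambda=1$ exactly when
\begin{equation}\label{eq:rings}
\sum_bT_{ab}\sigma_b=1,\qquad a=1,\dots,h .
\end{equation}

A direct computation gives $T_{aa}=\tau$. For $b<a$ we have $|T_{ab}|\leq4(R_b/R_a)^3\leq1$. For $b>a$ we have $|T_{ab}|\leq16$, since $\Phi_b(0)=0$ and $\|D\Phi_b\|\leq16$ on $B(0,R_b/2)$. Hence $\|\tau^{-1}T-I\|_\infty\leq16h/\tau\leq1/4$. By the Neumann series, \eqref{eq:rings} has a solution with $2/3\leq\tau\sigma_b\leq4/3$. In particular, all masses are positive.

The vectors that are constant on each polygon form an $L$-invariant space of dimension $h$. On this space,
\[
(Lx)_a=\sum_{b\neq a}l_{ab}(x_a-x_b),\qquad0<l_{ab}\leq8\sigma_b\leq16/\tau,
\]
because $|R_a-R_b|\geq R_b/2$. The eigenvalues of this restriction are thus at most $32h/\tau\leq1/2$. One of them is the simple eigenvalue $0$, and the other $h-1$ are normal eigenvalues. Since $h\leq N$, we have $\log n\leq2\log N$. So $h-1\geq c_0\log n$ for large $N$, with an absolute constant $c_0>0$. This completes the proof of Theorem~\ref{thm:index}. \qed

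\subsection{A dominant central mass}

Theorem~\ref{thm:index} counts the normal eigenvalues larger than $1$, and this threshold cannot be raised. Place a unit mass at the origin and $n-1$ masses $m$ at the vertices of a regular polygon of radius $1$. This configuration is central. As $m\to0$, the multiplier $\lambda$ tends to $1$, and $L$ tends to a triangular matrix with diagonal $(0,1,\dots,1)$. Hence all $n-3$ normal eigenvalues tend to $1$.

\end{document}
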